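\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks[1]

\begin{document}

\title{\textbf{Production-inventory games with concave costs:
the exact range of total balancedness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guardiola, Meca and Puerto proved that production-inventory games with
linear costs are totally balanced. Related work admits concave production
costs, but keeps holding and backlogging costs linear. We prove total
balancedness when all three costs are arbitrary concave functions, and more
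generally for concave costs on any single-source network without a $K_4$
minor. Both hypotheses are sharp. Every nonconcave function, combined with
linear costs, yields a production-inventory game with an empty core, and
every connected graph with a $K_4$ minor carries a concave-cost game with an
empty core. For production-inventory games we show that the Owen set consists
exactly of the allocations given by stable unit prices, and we find one of
them in strongly polynomial time. Lastly, the largest fraction of the cost
that a population monotonic scheme can always recover over $T$ periods is
exactly $1/T$.
\medskip

\noindent\textit{JEL classification:} C71

\noindent\textit{AMS Subject classification:} 91A12, 90B05, 90C35

\noindent\textit{Key words:} Production-inventory games, concave costs, total
balancedness, Owen set, series-parallel networks.
\end{abstract}

\section{Introduction}

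Firms that plan their operations jointly save money in two ways. Each gains
access to the technologies of its partners, and together they handle larger
volumes. The second effect matters in storage and late delivery as well as in
production: opening a warehouse has a fixed cost, and space is rented at a
discount. A natural model is therefore the finite-horizon lot-sizing problem
with concave production, holding and backlogging costs (Zangwill, 1969). We
ask whether the cost of a joint plan in this model can always be divided so
that no group of firms prefers to leave.

Guardiola et al.\ (2009) introduced production-inventory games (PI-games) and
answered this question for linear costs. They proved that the games are
totally balanced, that linear programming duality yields a single allocation,
the Owen point, and that this point extends to a population monotonic
allocation scheme. Van den Heuvel et al.\ (2007) proved balancedness for firms
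with identical technologies, production setup costs and no backlogging.
Guardiola et al.\ (2021) combined setup costs with backlogging and different
technologies. Chen and Zhang (2016) treated general concave ordering costs
with backlogging and computed a core allocation in polynomial time; see also
Gopaladesikan et al.\ (2012) and Toriello and Uhan (2014). In these results
holding and backlogging costs are linear. Carrying one period's demand then
costs the same whatever else is in stock, so the problem has the structure of
facility location on a line. Concave holding costs destroy this structure, and
we know of no earlier result that covers the fully concave model.

Lot sizing is also a single-source flow problem. On general networks, flow
games with concave costs can have an empty core (see Trudeau, 2009). Two
positive results are close to ours. Facility location games on trees are
balanced (Kolen, 1983; Goemans and Skutella, 2004). Games with purely fixed
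arc costs on series-parallel networks are balanced too, because the Steiner
arborescence relaxation is exact there (Prodon et al., 1985; Goemans, 1994);
see Tamir (1991) and Hoefer (2010) for the passage to games.

This paper proves total balancedness for arbitrary concave costs on every
network without a $K_4$ minor, which includes the production-inventory
network. It also shows that the concave functions form the largest class of
costs, and the $K_4$-minor-free graphs the largest class of graphs, for which
such a theorem holds.

Like Van den Heuvel et al.\ (2007) and Guardiola et al.\ (2021), we clear the
denominators of a fractional plan and recombine its pieces into complete
plans. The new ingredient is the recombination. We show that the arcs of a
$K_4$-minor-free digraph can be coloured with $k$ colours so that, for all
vertices at once, a shortest system of $k$ arc-disjoint paths from the root
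consists of one path of each colour. In a general digraph, Edmonds (1973)
provides $k$ disjoint arborescences without control of path lengths. Bil\`o et
al.\ (2021) preserve all shortest systems with $k$ arcs per non-root vertex,
without such a colouring.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:problems} describes
the optimization problem and proves that a linear relaxation of it is exact.
Section~\ref{sec:games} contains the main theorem and its two converses.
Section~\ref{sec:owen} describes and computes Owen allocations, and determines
how much of population monotonicity survives. Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:pre}

A \emph{cost game} $(N,c)$ assigns a real number $c(S)$ to each subset $S$ of
a finite set $N$, with $c(\varnothing)=0$. For a vector $\rho$ we write
$\rho(S)=\sum_{i\in S}\rho_i$. The \emph{core} is the set of $\rho\in\R^N$
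with $\rho(N)=c(N)$ and $\rho(S)\le c(S)$ for all $S$. The game is
\emph{balanced} if its core is nonempty, and \emph{totally balanced} if its
restriction to every nonempty coalition is balanced.

For $\alpha>0$, an \emph{$\alpha$-pmas} is a family of vectors
$\rho^S\in\R^S$, $\varnothing\ne S\subseteq N$, such that
\[
\alpha c(S)\le\rho^S(S)\le c(S),\qquad
\rho_i^R\ge\rho_i^S\quad\text{for } i\in R\subseteq S .
\]
A $1$-pmas is a population monotonic allocation scheme (Sprumont, 1990).

A \emph{cost function} is a nondecreasing map $f:\Z_+\to\R_+$ with $f(0)=0$.
It is \emph{concave} if $f(m+1)-f(m)$ is nonincreasing in $m$. An example is
the fixed charge $\delta$, given by $\delta(m)=1$ for all $m>0$. A concave
cost function is subadditive, and its average $f(m)/m$ is nonincreasing. The
minimum of finitely many concave cost functions is concave. For concave $f$
and $m\in\Z_+$ put
\[
\ell(m)=f(m+1)-f(m),\qquad K(m)=f(m)-m\,\ell(m).
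\]
Both numbers are nonnegative, $K(0)=0$, and
\begin{equation}\label{eq:support}
f(x)\le K(m)+\ell(m)\,x\quad\text{for all }x\in\Z_+,
\text{ with equality at }x=m .
\end{equation}

A \emph{network} is a finite loopless digraph $G=(V,A)$, $|V|\ge2$, with a root
$r$ from which every vertex is reachable. Parallel arcs are allowed. For
$x\in\R^A$, the vector $\partial x\in\R^V$ records inflow minus outflow at each
vertex. For $F\subseteq A$, the vector $x|_F$ agrees with $x$ on $F$ and is
zero elsewhere. The unit vector of a vertex $v$ is $e_v$. An
\emph{arborescence} is a spanning tree directed away from $r$.

A graph has a \emph{$K_4$ minor} if it contains four disjoint, connected,
pairwise adjacent vertex sets. For a network this refers to the underlying
undirected simple graph. If deleting one vertex leaves a forest, there is no
$K_4$ minor.

A \emph{$2$-tree} is a graph built from a single edge by repeatedly adding a
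new vertex adjacent to both ends of an existing edge. We use the following
standard facts (see Wald and Colbourn, 1983). A graph with at least two
vertices has no $K_4$ minor if and only if it is a spanning subgraph of a
$2$-tree. A $2$-tree with at least three vertices is $2$-connected, and its
triangles are exactly those created by the successive additions. The
construction of a $2$-tree can be started from any one of its edges.

\section{Production-inventory problems}\label{sec:problems}

A \emph{PI-problem} has periods $1,\dots,T$, demands $d_t\in\Z_+$, and cost
functions $p_t$, $h_t$ and $b_t$ for production, holding and backlogging. With
production $q_t$, inventory $I_t$ and backlog $E_t$, it reads
\begin{align*}
\min\quad&\sum_{t=1}^T p_t(q_t)+\sum_{t=1}^{T-1}\bigl(h_t(I_t)+b_t(E_t)\bigr)\\
\text{s.t.}\quad&I_t-E_t=I_{t-1}-E_{t-1}+q_t-d_t,\qquad t=1,\dots,T,\\
&I_0=E_0=I_T=E_T=0,\qquad q_t,I_t,E_t\in\Z_+ .
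\end{align*}
More generally, given a network with a cost function $f_a$ on each arc and a
demand vector $d\in\Z_+^{V\setminus\{r\}}$, let
\[
C(d)=\min\Bigl\{\sum_{a\in A}f_a(x_a):\ x\in\Z_+^A,\
\partial x(v)=d_v\text{ for }v\ne r\Bigr\}.
\]
The PI-problem is the case $V=\{r,1,\dots,T\}$, with arcs $(r,t)$, $(t,t+1)$
and $(t+1,t)$ of costs $p_t$, $h_t$ and $b_t$. Deleting $r$ leaves a path, so
this network has no $K_4$ minor.

In this section all $f_a$ are concave, and $K_a(m)$, $\ell_a(m)$ are their
coefficients in \eqref{eq:support}. For an arborescence $B$ and $a\in B$, let
$U_a^B$ be the set of vertices whose path from $r$ in $B$ contains $a$. The
first lemma is classical (Zangwill, 1968).

\begin{lemma}\label{lem:tree}
$C(d)=\min_B\sum_{a\in B}f_a\bigl(d(U_a^B)\bigr)$, where $B$ ranges over all
arborescences. The function $C$ is nondecreasing and subadditive.
\end{lemma}
\begin{proof}
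Each sum is the cost of the flow $x^B$ that serves $d$ along $B$. Let $x$ be
an optimal flow, and let $B$ be a shortest-path arborescence for the lengths
$\ell_a(x_a)$. By \eqref{eq:support},
\[
\sum_a f_a(x_a^B)\le\sum_a\bigl(K_a(x_a)+\ell_a(x_a)x_a^B\bigr)
\le\sum_a\bigl(K_a(x_a)+\ell_a(x_a)x_a\bigr)=C(d).
\]
This proves the formula, and monotonicity follows from it. Subadditivity
follows by adding flows.
\end{proof}

Let $W=\{v:d_v>0\}$. We use a variant of the usual multicommodity relaxation
of fixed-charge flows (see Rardin and Wolsey, 1993). The variable
$\lambda_{a,U}$ is the extent to which arc $a$ serves exactly the destinations
in $U\subseteq W$:
\begin{align*}
(LP)\qquad\min\quad&\sum_{a\in A}\sum_{U\subseteq W}f_a(d(U))\,\lambda_{a,U}\\
\text{s.t.}\quad&\partial\Bigl(\sum_{U\ni v}\lambda_{a,U}\Bigr)_{a\in A}
=e_v-e_r\quad(v\in W),\qquad\lambda\ge0 .
\end{align*}
After scaling the multipliers of destination $v$ by $d_v$, the dual is
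\begin{align*}
(DLP)\qquad\max\quad&\sum_{v\in W}d_vz^v_v\\
\text{s.t.}\quad&\sum_{v\in U}d_v\,(z^v_w-z^v_u)\le f_a(d(U))
\quad(a=(u,w)\in A,\ U\subseteq W),\\
&z^v\in\R^V,\quad z^v_r=0\quad(v\in W).
\end{align*}
We shall prove that both programs have value $C(d)$ when there is no $K_4$
minor. This takes three lemmas and a colouring result.

A function $\Z\to\R\cup\{+\infty\}$ is called convex if it is the restriction
of a convex function $\R\to\R\cup\{+\infty\}$. The next lemma is the familiar
principle of marginal allocation.

\begin{lemma}\label{lem:merge}
Let $\varphi,\psi$ be convex. Suppose that $\varphi(s)+\psi(t)$ has a unique
minimizer $(s,t)$ among integer pairs with sum $i$, and a unique minimizer
$(s',t')$ among those with sum $i+1$, both of finite value. Then $(s',t')$ is
$(s+1,t)$ or $(s,t+1)$.
\end{lemma}
\begin{proof}
Otherwise, by symmetry, $s'\le s-1$ and $t'\ge t+2$. Convexity gives
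$\psi(t+1)+\psi(t'-1)\le\psi(t)+\psi(t')$. The pairs $(s',t'-1)$ and $(s,t+1)$
have sums $i$ and $i+1$ and differ from the two minimizers, yet their total
value is no larger. This contradicts uniqueness.
\end{proof}

Up to and including Proposition~\ref{prop:colour}, we work in the following
setting. The network $G=(V,A)$ has no $K_4$ minor, its arcs have nonnegative
lengths, and $k$ is a positive integer. A \emph{$k$-flow to $v$} is a vector
$x\in\{0,1\}^A$ with $\partial x=k(e_v-e_r)$. We assume that one exists for
every $v$.

Add $\varepsilon2^{-i}$ to the length of the $i$th arc. For small
$\varepsilon>0$, all lengths are positive, distinct $0/1$ vectors have distinct
lengths, and all strict comparisons between such vectors are preserved. We use
these perturbed lengths; a shortest flow for them is also shortest for the
original ones. Let $x^v$ be the shortest $k$-flow to $v$. In particular,
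$x^r=0$.

Let $F\subseteq A$ and $\beta\in\Z^V$. By total unimodularity, if
$\{x\in[0,1]^F:\partial x=\beta\}$ is nonempty, the minimum length over this
set is attained at a $0/1$ vector. The value of a minimization linear program
is convex in its right-hand side. Hence, for any vertices $u,v$, the function
\begin{equation}\label{eq:param}
s\longmapsto\min\bigl\{\text{length of }x:\ x\in\{0,1\}^F,\
\partial x=\beta+s(e_v-e_u)\bigr\}
\end{equation}
is convex on $\Z$, where $\min\varnothing=+\infty$.

Fix a $2$-tree $\Gamma$ on $V$ containing the underlying graph of $G$. For an
edge $uv$ of $\Gamma$ and $0\le i\le k$, let $x^{uv}(i)$ be the shortest $0/1$
vector with
\[
\partial x=(k-i)e_u+ie_v-ke_r .
\]
It exists because a convex combination of $x^u$ and $x^v$ satisfies this
equation. The $k$ differences $x^{uv}(i)-x^{uv}(i-1)$, $1\le i\le k$, are the
\emph{steps} of $uv$. Each step $\Delta$ satisfies $\partial\Delta=e_v-e_u$,
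and the steps sum to $x^v-x^u$. The steps of $vu$ are their negatives.

\begin{lemma}\label{lem:edge}
If an arc $a$ joins $u$ and $v$, then at most one step of $uv$ is nonzero
on~$a$.
\end{lemma}
\begin{proof}
Let $F$ be the set of arcs joining $u$ and $v$, in either direction. For
$x=x^{uv}(i)$ we have
\[
\partial(x|_F)=s(e_v-e_u),\qquad
\partial(x|_{A\setminus F})=k(e_u-e_r)+t(e_v-e_u),\qquad s+t=i .
\]
The pair $(s,t)$ minimizes a sum of two functions of the form
\eqref{eq:param}. It is the unique minimizer, because distinct flows have
distinct lengths. By Lemma~\ref{lem:merge}, $s$ is nondecreasing in $i$. Now
$x|_F$ consists of the $s$ shortest arcs from $u$ to $v$ if $s\ge0$, and of
the $-s$ shortest arcs from $v$ to $u$ if $s\le0$. Thus
$x_a^{uv}(i)\in\{0,1\}$ is monotone in $i$ and changes at most once.
\end{proof}

Let $v_1v_2v_3$ be a triangle of $\Gamma$, with indices modulo $3$. Every
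component of $\Gamma-\{v_1,v_2,v_3\}$ is adjacent to exactly two of the $v_i$.
Indeed, $2$-connectivity gives at least two, and three would give a $K_4$
minor. The \emph{branch} $F_i$ of the side $v_iv_{i+1}$ consists of the arcs
joining $v_i$ and $v_{i+1}$, together with the arcs having an end in a
component adjacent to these two vertices. The three branches partition $A$.

\begin{lemma}\label{lem:triangle}
The steps of $v_1v_2$, $v_2v_3$ and $v_3v_1$ can be partitioned into $k$
triples, each with one step of each side, so that in every triple
\begin{enumerate}
\item[(a)] the three steps sum to zero;
\item[(b)] for each $i$, at least one of the two steps that do not belong to
$v_iv_{i+1}$ vanishes on $F_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\beta_i=\partial(x^{v_1}|_{F_i})$. Consider any $x\in\{0,1\}^A$ for which
$\partial x-\partial x^{v_1}$ vanishes outside the triangle. A vertex outside
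the triangle meets at most one branch, and $v_{i+2}$ does not meet $F_i$. So
there is a unique $s\in\Z^3$ with
\begin{equation}\label{eq:branch}
\partial(x|_{F_i})=\beta_i+s_i(e_{v_{i+1}}-e_{v_i}),\qquad i=1,2,3 .
\end{equation}
Prescribing $\partial x$ is equivalent to prescribing $s$ up to an integer
multiple of $(1,1,1)$. Let $\xi_i(s_i)$ be the shortest $0/1$ vector on $F_i$
that satisfies the $i$th equation of \eqref{eq:branch}, and let
$\varphi_i(s_i)$ be its length, or $+\infty$ if there is none. Each
$\varphi_i$ is convex by \eqref{eq:param}. The shortest $x$ with prescribed
$\partial x$ equals $\sum_i\xi_i(s_i)$, where $s$ is the unique minimizer of
$\sum_i\varphi_i(s_i)$ in the corresponding coset of $\Z(1,1,1)$.

Go once around the triangle by its $3k$ steps. The flow returns to $x^{v_1}$,
so $s$ describes a closed walk in $\Z^3$. Consider a step of $v_iv_{i+1}$ that
starts at $s$, and put
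\[
\varphi(\sigma)=\varphi_i(s_i+\sigma),\qquad
\psi(\tau)=\sum_{j\ne i}\varphi_j(s_j-\tau).
\]
The pairs with $\sigma+\tau=0$ parametrize the coset before the step, and
those with $\sigma+\tau=1$ the coset after it. By Lemma~\ref{lem:merge}, the
step is of one of two kinds. A \emph{rising} step increases $s_i$ by one and
leaves the other coordinates unchanged, so it is supported on $F_i$. A
\emph{falling} step leaves $s_i$ unchanged and decreases each of the other two
coordinates by one.

Thus, if we start at $v_i$, the coordinate $s_i$ is nondecreasing along
$v_iv_{i+1}$, is nonincreasing along the other two sides, and ends at its
initial value. For each integer $m$, therefore, the moves $m\to m+1$ and
$m+1\to m$ of $s_i$ either occur once each or do not occur at all. These two
moves change the flow on $F_i$ by the opposite vectors
$\pm(\xi_i(m+1)-\xi_i(m))$.

Group each falling step with the two rising steps that reverse its two moves.
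Every step lies in exactly one group. Each group has one step of each side and
sums to zero, so there are $k$ groups and (a) holds. Among any two steps of a
group at least one is rising, and a rising step vanishes outside the branch of
its own side. This gives (b).
\end{proof}

\begin{proposition}\label{prop:colour}
There is a partition $A=A_1\cup\dots\cup A_k$ such that $x^v|_{A_j}$ is a
$1$-flow to $v$ for every vertex $v$ and every $j$.
\end{proposition}
\begin{proof}
Follow a construction of $\Gamma$. Give the steps of the initial edge the
distinct colours $1,\dots,k$; a step keeps its colour when its edge is
reversed. When a vertex $w$ is added on an edge $uv$, apply
Lemma~\ref{lem:triangle} to $uvw$ and give each step of $vw$ and $wu$ the
colour of the step of $uv$ in its triple. In the end every edge $uv$ has one
step $\Delta_j^{uv}$ of each colour $j$. On every triangle, the three steps of
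one colour satisfy (a) and (b).

By (a), we can define vectors $\chi_j^v\in\Z^A$ along the same construction so
that $\chi_j^v-\chi_j^u=\Delta_j^{uv}$ for all edges $uv$. After a translation,
$\chi_j^r=0$. Summing along a path of $\Gamma$ from $r$ to $v$ gives
\begin{equation}\label{eq:chi}
\partial\chi_j^v=e_v-e_r,\qquad\sum_{j=1}^k\chi_j^v=x^v .
\end{equation}

Fix an arc $a$ with ends $u_0,v_0$, and a colour $j$ with
$\Delta_j^{u_0v_0}(a)=0$. We claim that $\chi_j^v(a)=0$ for all $v$. Keeping
the colours, construct $\Gamma$ again, this time from the edge $u_0v_0$. We
show by induction that $v\mapsto\chi_j^v(a)$ is constant on the current
$2$-tree $\Gamma_0$. This is true at the start.

Suppose that $w$ is added on the edge $uv$ of $\Gamma_0$. Either $a$ joins $u$
and $v$, or it has an end in a component of $\Gamma_0-\{u,v\}$. Such a
component is adjacent to both $u$ and $v$ by $2$-connectivity, and it lies
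inside a component of $\Gamma-\{u,v,w\}$. In both cases $a$ belongs to the
branch of $uv$ in the triangle $uvw$. By (b), $\Delta_j^{vw}(a)=0$ or
$\Delta_j^{wu}(a)=0$, so the function takes the same value at $w$. It is
therefore constant on $V$. It vanishes at $r$, which proves the claim.

By Lemma~\ref{lem:edge}, there is a colour $j(a)$ such that the claim applies
to every $j\ne j(a)$. Put $A_j=\{a:j(a)=j\}$. Then every $\chi_j^v$ is
supported on $A_j$. By \eqref{eq:chi}, $x^v|_{A_j}=\chi_j^v$, and this is a
$1$-flow to $v$.
\end{proof}

\begin{theorem}\label{thm:exact}
If $G$ has no $K_4$ minor and all $f_a$ are concave, then
\[
C(d)=val(LP)=val(DLP).
\]
\end{theorem}
\begin{proof}
An arborescence $B$ gives a feasible solution of $(LP)$: put
$\lambda_{a,U}=1$ for $a\in B$ and $U=U_a^B\cap W$, and $0$ otherwise. Hence
$0\le val(LP)\le C(d)$ by Lemma~\ref{lem:tree}, and $val(LP)=val(DLP)$ by
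duality.

Let $\lambda$ be a basic optimal solution of $(LP)$. The constraints have
integer data, so $k\lambda$ is integral for some positive integer $k$. Form a
network $G'=(V,A')$ as follows. For each pair $(a,U)$, take $k\lambda_{a,U}$
copies of $a$ with label $d(U)$. Add $k$ further copies of each arc with label
$0$. A copy $a'$ of $a$ with label $m$ has length $\ell_{a'}=\ell_a(m)$ and
charge $K_{a'}=K_a(m)$. The further copies have charge zero and ensure that
there is a $k$-flow to every vertex. The network $G'$ has no $K_4$ minor.

For $v\in W$, the copies made for the pairs $(a,U)$ with $v\in U$ form a
$k$-flow to $v$. The shortest $k$-flows $x^v$ of $G'$ therefore satisfy
\begin{align}
\sum_{a'\in A'}K_{a'}+\sum_{v\in W}d_v\,\ell\cdot x^v
&\le\sum_{a,U}k\lambda_{a,U}\bigl(K_a(d(U))+d(U)\,\ell_a(d(U))\bigr)\notag\\
&=k\cdot val(LP).\label{eq:budget}
\end{align}
Let $A'_1,\dots,A'_k$ be the partition given by
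Proposition~\ref{prop:colour}, and put
$g^j=\sum_{v\in W}d_v\,x^v|_{A'_j}$. Adding the values of $g^j$ over the copies
of each arc gives an integer flow in $G$ that serves $d$. By subadditivity and
\eqref{eq:support},
\[
C(d)\le\sum_{a'\in A'_j}\bigl(K_{a'}+\ell_{a'}g^j_{a'}\bigr),
\qquad j=1,\dots,k .
\]
These right-hand sides add up to the left-hand side of \eqref{eq:budget}.
Hence $C(d)\le val(LP)$.
\end{proof}

\section{Production-inventory games}\label{sec:games}

A \emph{situation} on a network consists of a finite set $N$ of players, a
demand vector $d^i$ for each player, and cost functions $f_a^S$ for each
nonempty coalition $S$, such that
\begin{equation}\label{eq:tech}
f_a^S\le f_a^R\qquad\text{whenever }\varnothing\ne R\subseteq S .
\end{equation}
Let $C^S$ be the optimal cost under the functions $f_a^S$, and let
$d^S=\sum_{i\in S}d^i$. The associated game is $c(S)=C^S(d^S)$. On the network
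of a PI-problem we call it a \emph{PI-game}. The game has \emph{concave costs}
if all $f_a^S$ are concave, and it is \emph{homogeneous} if they do not depend
on $S$.

Condition \eqref{eq:tech} holds when each player owns functions $f_a^i$ and
$f_a^S=\min_{i\in S}f_a^i$. For linear functions this is the model of Guardiola
et al.\ (2009). The condition also holds when setup costs and unit costs are
minimized separately over the coalition, as in Guardiola et al.\ (2021).

Our allocations charge all players the same unit prices. The following notion
goes back to the supportable cost functions of Sharkey and Telser (1978).

\begin{definition}
Given arc costs and a demand $d$ with support $W$, a price vector $y\in\R^W$
is \emph{stable} if $y\cdot d=C(d)$ and $y\cdot d'\le C(d')$ for every integer
vector $d'$ with $0\le d'\le d$.
\end{definition}

With concave costs, stable prices are nonnegative, since
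$y_v\ge C(d)-C(d-e_v)\ge0$.

\begin{lemma}\label{lem:stable}
Suppose that $G$ has no $K_4$ minor and the costs are concave. For every
optimal solution $z$ of $(DLP)$, the prices $y_v=z_v^v$ are stable.
\end{lemma}
\begin{proof}
Theorem~\ref{thm:exact} gives $y\cdot d=C(d)$. Let $0\le d'\le d$ be integral.
Fix an arc $a=(u,w)$ and a set $U\subseteq W$. Put $\eta_v=z_w^v-z_u^v$,
$m=d'(U)$ and $U^+=\{v\in U:\eta_v>\ell_a(m)\}$. Dual feasibility and
\eqref{eq:support} give
\begin{align*}
\sum_{v\in U}d'_v(\eta_v-\ell_a(m))
&\le\sum_{v\in U^+}d_v(\eta_v-\ell_a(m))\\
&\le f_a(d(U^+))-\ell_a(m)\,d(U^+)\le K_a(m).
\end{align*}
Thus $\sum_{v\in U}d'_v(z_w^v-z_u^v)\le f_a(d'(U))$. Add these inequalities
over the arcs of an optimal arborescence $B$ for $d'$, with $U=U_a^B\cap W$.
For each $v$ the left-hand terms telescope along the path from $r$ to $v$. The
result is $y\cdot d'\le C(d')$.
\end{proof}

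We can now prove the main theorem. Its last step is the argument of Owen
(1975), as adapted to shared technologies by Guardiola et al.\ (2009).

\begin{theorem}\label{thm:main}
Every game with concave costs on a network without a $K_4$ minor is totally
balanced. In particular, so is every PI-game with concave production, holding
and backlogging costs. Each subgame has a core allocation given by nonnegative
unit prices common to all its players.
\end{theorem}
\begin{proof}
Fix a nonempty $S\subseteq N$. Lemma~\ref{lem:stable} gives stable prices $y$
for the costs $f_a^S$ and the demand $d^S$. Put $\rho_i=y\cdot d^i$ for
$i\in S$. Then $\rho(S)=c(S)$. For nonempty $R\subseteq S$, stability and
\eqref{eq:tech} give
\[
\rho(R)=y\cdot d^R\le C^S(d^R)\le C^R(d^R)=c(R).
\]
So $\rho$ is in the core of the subgame on $S$.
\end{proof}

The next theorem shows that the linear model has a unique largest balanced
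extension.

\begin{theorem}\label{thm:costs}
Let $\mathcal F$ be a set of cost functions containing all linear ones. The
following are equivalent:
\begin{enumerate}
\item[(i)] every member of $\mathcal F$ is concave;
\item[(ii)] every PI-game with costs in $\mathcal F$ is totally balanced;
\item[(iii)] every homogeneous PI-game with costs in $\mathcal F$, at most
three periods and at most four players is balanced.
\end{enumerate}
\end{theorem}
\begin{proof}
In view of Theorem~\ref{thm:main}, it remains to show that (iii) implies (i).
Suppose that $f\in\mathcal F$ and $f(m-1)+f(m+1)>2f(m)$ for some $m\ge1$.

If $f$ is convex, then $f(m+1)-f(m)>f(m)-f(m-1)\ge f(1)$. Take one period with
$p_1=f$, and two players with demands $m$ and $1$. The core is empty because
$c(N)>c(\{1\})+c(\{2\})$.

Otherwise $f(s-1)+f(s+1)<2f(s)$ for some $s\ge1$. For $x=0,1,2$ put
\[
\Phi(x)=f(m-1+x)+hx,\qquad\Psi(x)=f(s-1+x)+bx .
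\]
Since $h-b$ can be any real number, we can choose $h,b\ge0$ with
$\Phi(2)+\Psi(0)=\Phi(0)+\Psi(2)$. Take three periods, with $p_1=p_3=f$,
$h_1(x)=hx$ and $b_2(x)=bx$. Let $p_2$, $h_2$ and $b_1$ be linear with slope
larger than $\Phi(2)+\Psi(0)$. Player $1$ demands $m-1$ units in period $1$,
players $2$ and $3$ demand one unit each in period $2$, and player $4$ demands
$s-1$ units in period $3$.

An optimal plan for $N$ avoids the three expensive arcs. Hence
\[
c(N)=\min\{\Phi(1)+\Psi(1),\ \Phi(2)+\Psi(0)\}.
\]
The coalitions $\{1,2\}$, $\{1,3\}$, $\{2,3,4\}$ and $\{4\}$ cover every player
twice. Their costs are at most $\Phi(1)$, $\Phi(1)$, $\Psi(2)$ and $\Psi(0)$. A
core allocation would therefore imply
\[
c(N)\le\Theta:=\Phi(1)+\tfrac12\bigl(\Psi(0)+\Psi(2)\bigr).
\]
But $\Theta<\Phi(1)+\Psi(1)$ by the choice of $s$. By the choice of $m$,
\[
\Theta<\tfrac12\bigl(\Phi(0)+\Phi(2)+\Psi(0)+\Psi(2)\bigr)=\Phi(2)+\Psi(0).
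\]
So the core is empty.
\end{proof}

The condition on the graph is necessary as well.

\begin{theorem}\label{thm:graphs}
Let $\Gamma$ be a connected graph with at least two vertices and an arbitrary
root. Let $G$ be obtained by replacing each edge by two opposite arcs. All
games with concave costs on $G$ are balanced if and only if $\Gamma$ has no
$K_4$ minor.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm:main}. Suppose that $\Gamma$ has a $K_4$
minor. Since $\Gamma$ is connected, the four sets of the minor extend to a
partition of the vertices into connected, pairwise adjacent sets
$X_0,X_1,X_2,X_3$, numbered so that $r\in X_0$. Arcs inside a set have cost
zero. For each $i=1,2,3$, give one arc from $X_0$ to $X_i$ the cost $2\delta$,
and one arc from $X_i$ to $X_{i+1}$ the cost $x$, where $X_4=X_1$. All other
arcs have cost $5x$. Player $i$ demands one unit at a vertex of $X_i$, and all
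coalitions have these costs.

Every pair of players can be served at cost $3$. A plan for all three that
uses an arc of cost $5x$ costs at least $5$. Any other plan uses one, two or
three of the fixed-charge arcs, and then costs at least $2+3$, $4+1$ or $6$,
respectively. Thus $c(N)\ge5$, whereas a core allocation would give
$c(N)\le9/2$.
\end{proof}

This obstruction appears as soon as a second stocking level is added to the
inventory model, even without backlogging.

\begin{example}
Take four periods, plant vertices $u_t$ and retailer vertices $w_t$, with arcs
$(r,u_t)$, $(u_t,w_t)$, $(u_t,u_{t+1})$ and $(w_t,w_{t+1})$. The nonzero costs
are
\[
\begin{array}{|c|c|c|}\hline
(r,u_1),\ (r,u_3)&(r,u_2)&(r,u_4),\ (u_1,u_2),\ (w_3,w_4)\\\hline
3\delta(x)&\delta(x)+x&5x\\\hline
\end{array}
\]
Players $1,2,3$ demand $1,2,1$ units at $w_2,w_3,w_4$, respectively. The pairs
$\{1,2\}$, $\{1,3\}$ and $\{2,3\}$ can be served at cost $3$ through $u_1$,
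$u_2$ and $u_3$, respectively. Consider a plan for $N$ that avoids the arcs of
cost $5x$. If it produces in more than one period, it costs at least $5$.
Otherwise it produces all four units at $u_2$, at cost $5$. Hence
$c(N)=5>9/2$, and the core is empty.
\end{example}

Costs such as a charge per truck are subadditive but not concave. For them,
the standard approximation by a concave function turns Theorem~\ref{thm:main}
into the best possible approximate statement.

\begin{corollary}
Suppose that $G$ has no $K_4$ minor and $f_a^S=\min_{i\in S}f_a^i$, where the
cost functions $f_a^i$ are subadditive. Then there is $\rho\in\R_+^N$ with
$\rho(S)\le c(S)$ for all $S$ and $\rho(N)\ge c(N)/2$. The factor $1/2$ cannot
be increased, even for PI-games with one period.
\end{corollary}
\begin{proof}
For $f=f_a^N$ put $\hat f(0)=0$ and
$\hat f(x)=\frac12\inf_{m\ge1}f(m)(1+x/m)$ for $x\ge1$. This is a concave cost
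function. Taking $m=x$ gives $\hat f\le f$. The inequality
$f(x)\le\lceil x/m\rceil f(m)$ holds for each $f_a^i$, hence for $f$, and gives
$\hat f\ge f/2$. So stable prices $y$ for the costs $\hat f$ and the demand
$d^N$ yield the required vector $\rho_i=y\cdot d^i$.

For sharpness, take $p_1(x)=\lceil x/m\rceil$ and $m+1$ players with unit
demands. Then $c(N)=2$, while the coalitions of size $m$ force
$\rho(N)\le(m+1)/m$. Let $m\to\infty$.
\end{proof}

\section{Owen set}\label{sec:owen}

All costs in this section are concave. Following Gellekom et al.\ (2000), we
call the allocations obtained from optimal dual solutions the \emph{Owen set}.
Here these are the vectors $\bigl(\sum_{v\in W}d_v^iz_v^v\bigr)_{i\in N}$,
where $z$ is optimal in $(DLP)$ for the grand coalition. When there is no $K_4$
minor, Section~\ref{sec:games} shows that all of them lie in the core. This
differs from the formulation of Chen and Zhang (2016), in which an optimal
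dual solution need not give a core allocation. For PI-problems, $(DLP)$ also
captures every stable price vector.

\begin{theorem}\label{thm:owen}
In a PI-problem with concave costs, $y$ is stable if and only if
$y_t=z_t^t$, $t\in W$, for some optimal solution $z$ of $(DLP)$. Hence the Owen
set of a PI-game is
\[
\bigl\{(y\cdot d^i)_{i\in N}:\ y\text{ is stable for the costs }f_a^N
\text{ and the demand }d^N\bigr\}.
\]
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem:stable}. Conversely, let $y$ be stable, so
that $y\ge0$. For each $t\in W$ add a vertex $t'$, an arc $(t,t')$ of cost zero
and an arc $(r,t')$ of cost $y_tx$. Move the demand $d_t$ to $t'$. Deleting $r$
leaves a tree, so the new network has no $K_4$ minor. By stability, its
optimal cost is
\[
\min\{C(d')+y\cdot(d-d'):\ 0\le d'\le d,\ d'\text{ integral}\}=y\cdot d .
\]
Let $z$ be an optimal dual solution for the new network, where $z^t$ is the
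vector of destination $t'$. By Theorem~\ref{thm:exact},
$\sum_td_tz_{t'}^t=y\cdot d$. The constraint for $(r,t')$ and $U=\{t'\}$ gives
$z_{t'}^t\le y_t$, so equality holds for each $t\in W$. The constraint for
$(t,t')$ and $U=\{t'\}$ then gives $z_t^t\ge y_t$.

The restriction of $z$ to the original vertices is feasible for the original
$(DLP)$, whose value is $C(d)=y\cdot d$. It follows that this restriction is
optimal and that $z_t^t=y_t$ for all $t\in W$.
\end{proof}

For linear costs $C$ is linear, and stability forces $y_t=C(e_t)$. We recover
the Owen point of Guardiola et al.\ (2009). In general the Owen set is larger.

\begin{example}
Let $T=2$, $p_1=2\delta$, $p_2(x)=2x$, $h_1=\delta$ and $b_1(x)=5x$ for all
coalitions. Let $d^1=(1,0)$ and $d^2=(0,2)$. Then $C(1,0)=C(0,1)=2$ and
$C(0,2)=C(1,1)=C(1,2)=3$. The stable prices are given by $y_1+2y_2=3$ and
$0\le y_1\le2$. The Owen set is the segment from $(0,3)$ to $(2,1)$, which is
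the whole core.
\end{example}

Although $(DLP)$ has exponentially many constraints, an Owen allocation can be
found efficiently. We assume that the cost functions have rational values and
are given by evaluation oracles.

\begin{theorem}
For a PI-problem with concave costs, stable prices can be computed in strongly
polynomial time, using $O(T^3)$ evaluations. On any network without a $K_4$
minor, they can be computed in time polynomial in the size of the network and
in a given bound on the encoding lengths of the demands and of the values
$f_a(m)$, $0\le m\le d(W)$.
\end{theorem}
\begin{proof}
We begin with the second claim. Given $z$ and $a=(u,w)$, put
$\eta_v=z_w^v-z_u^v$. By \eqref{eq:support},
\[
\sum_{v\in U}d_v\eta_v-f_a(d(U))
=\max_{m}\Bigl\{\sum_{v\in U}d_v(\eta_v-\ell_a(m))-K_a(m)\Bigr\}.
\]
So the left-hand side is maximized by a set of the form
$\{v:\eta_v>\theta\}$. There are at most $|W|+1$ such sets, and they are found
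by sorting. The constraints of $(DLP)$ can thus be separated in polynomial
time. By the equivalence of separation and optimization (Gr\"otschel et al.,
1988), an optimal solution can be found in polynomial time. Now apply
Lemma~\ref{lem:stable}.

For a PI-problem with $d\ne0$, let $\Sigma$ consist of $0$ and the $O(T^2)$
sums $d_s+\dots+d_t$. Let $\tilde f_a$ interpolate $f_a$ linearly between
consecutive points of $\Sigma$, and continue with its last slope. It is a
concave cost function, and $\tilde f_a\le f_a$ up to $d(W)$. In the PI-network
every set $U_a^B$ is an interval of periods. Lemma~\ref{lem:tree} therefore
gives $\tilde C(d)=C(d)$ and $\tilde C(d')\le C(d')$ for $0\le d'\le d$. So
prices that are stable for the $\tilde f_a$ are stable for the $f_a$.

Write $\tilde f_a(x)=\min_j(K_{aj}+\ell_{aj}x)$, using its $O(T^2)$ linear
pieces, and put $\pi_u^t=d_tz_u^t$. Then $(DLP)$ for the $\tilde f_a$ is
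equivalent to maximizing $\sum_{t\in W}\pi_t^t$ subject to $\pi_r^t=0$ and
\[
\omega_{aj}^t\ge0,\qquad
\omega_{aj}^t\ge\pi_w^t-\pi_u^t-\ell_{aj}d_t,\qquad
\sum_{t\in W}\omega_{aj}^t\le K_{aj},
\]
for all $a=(u,w)$, $j$ and $t\in W$. This program has $O(T^4)$ variables and
constraints, and its matrix has entries $0,\pm1$. Linear programs with such a
matrix are solvable in strongly polynomial time (Tardos, 1986).
\end{proof}

It remains to consider population monotonicity. Linear PI-games always have a
$1$-pmas (Guardiola et al., 2009), and Xu and Yang (2009) studied approximate
schemes for a lot-sizing game. For general concave costs the best guarantee is
the following.

\begin{theorem}
Every PI-game with concave costs and $T$ periods has a $(1/T)$-pmas. For every
$T$ and every $\alpha>1/T$, there is such a game, with
$f_a^S=\min_{i\in S}f_a^i$, that has no $\alpha$-pmas.
\end{theorem}
\begin{proof}
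Put $\gamma_t^S(m)=C^S(me_t)$. By Lemma~\ref{lem:tree} this is a concave cost
function, and by \eqref{eq:tech} it does not increase when $S$ grows. Hence
\[
\rho_i^S=\frac1T\sum_{t:\,d_t^i>0}d_t^i\,\frac{\gamma_t^S(d_t^S)}{d_t^S}
\]
does not increase when $S$ grows. Moreover
$\rho^S(S)=\frac1T\sum_t\gamma_t^S(d_t^S)$. This is at most $c(S)$ because
$C^S$ is nondecreasing, and at least $c(S)/T$ because $C^S$ is subadditive.

For the second claim, fix an integer $M\ge2$ and take players $1,\dots,T$ and
$1',\dots,T'$. Player $t$ demands $M^t$ units in period $t$ and has the costs
$p_s=b_s=\delta$ and $h_s=0$ for all $s$. Player $t'$ has no demand and has the
same costs, except that $p_1(x)=x/M^t$ and $p_s=0$ for $s>t$.

The coalition $Q=\{1,\dots,T\}$ has cost $1$. Fix $t$, and put
$R=Q\cup\{t'\}$ and $R^-=R\setminus\{t\}$. A plan for $R$ that backlogs, or
produces in one of the periods $2,\dots,t$, costs at least $1$. Any other plan
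produces at least $M^t$ units in period $1$, which also costs $1$. So
$c(R)\ge1$. The coalition $R^-$ can serve the periods before $t$ from period
$1$, and the later periods for free. So
$c(R^-)\le\sum_{s<t}M^{s-t}<1/(M-1)$.

Any $\alpha$-pmas therefore satisfies
\[
\rho_t^Q\ge\rho_t^R=\rho^R(R)-\rho^R(R^-)
\ge\alpha c(R)-\rho^{R^-}(R^-)\ge\alpha-\frac1{M-1}.
\]
Summing over $t$ gives $1\ge T\bigl(\alpha-1/(M-1)\bigr)$, which fails for
large $M$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

Total balancedness of production-inventory games extends from linear costs to
all concave costs, and to no other class of cost functions containing the
linear ones. Stability can still be achieved by one nonnegative price per
period, and such prices can be computed efficiently. In contrast, uniqueness
of the Owen allocation and the existence of a population monotonic allocation
scheme both fail with two periods.

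Two questions remain. Theorem~\ref{thm:graphs} concerns graphs whose edges may
be used in both directions, and it would be interesting to characterize the
individual digraphs on which all games with concave costs are balanced. It
would also be useful to have a direct combinatorial algorithm for stable
prices, like that of Gopaladesikan et al.\ (2012) for linear holding costs.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bil\`o, D., D'Angelo, G., Gual\`a, L., Leucci, S., Proietti, G., Rossi, M.,
2021. Finding single-source shortest $p$-disjoint paths: fast computation and
sparse preservers. arXiv:2106.12293.

Chen, X., Zhang, J., 2016. Duality approaches to economic lot-sizing games.
Prod.\ Oper.\ Manage.\ 25, 1203--1215.

Edmonds, J., 1973. Edge-disjoint branchings. In: Rustin, R. (ed.),
Combinatorial Algorithms. Algorithmics Press, pp.\ 91--96.

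Gellekom, J.R.G., Potters, J.A.M., Reijnierse, J.H., Engel, M.C., Tijs, S.H.,
2000. Characterization of the Owen set of linear production processes. Games
Econ.\ Behav.\ 32, 139--156.

Goemans, M.X., 1994. Arborescence polytopes for series-parallel graphs.
Discrete Appl.\ Math.\ 51, 277--289.

Goemans, M.X., Skutella, M., 2004. Cooperative facility location games. J.
Algorithms 50, 194--214.

Gopaladesikan, M., Uhan, N.A., Zou, J., 2012. A primal-dual algorithm for
computing a cost allocation in the core of economic lot-sizing games. Oper.\
Res.\ Lett.\ 40, 453--458.

Gr\"otschel, M., Lov\'asz, L., Schrijver, A., 1988. Geometric Algorithms and
Combinatorial Optimization. Springer.

Guardiola, L.A., Meca, A., Puerto, J., 2009. Production-inventory games: a new
class of totally balanced combinatorial optimization games. Games Econ.\
Behav.\ 65, 205--219. Posted on arXiv in February 2024.

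Guardiola, L.A., Meca, A., Puerto, J., 2021. Cooperation in lot-sizing problems
with heterogeneous costs: the effect of consolidated periods.
arXiv:2103.09086.

Hoefer, M., 2010. Strategic cooperation in cost sharing games. arXiv:1003.3131.

Kolen, A., 1983. Solving covering problems and the uncapacitated plant location
problem on trees. European J. Oper.\ Res.\ 12, 266--278.

Owen, G., 1975. On the core of linear production games. Math.\ Programming 9,
358--370.

Prodon, A., Liebling, T.M., Gr\"oflin, H., 1985. Steiner's problem on
two-trees. Technical report, \'Ecole Polytechnique F\'ed\'erale de Lausanne.

Rardin, R.L., Wolsey, L.A., 1993. Valid inequalities and projecting the
multicommodity extended formulation for uncapacitated fixed charge network
flow problems. European J. Oper.\ Res.\ 71, 95--109.

Sharkey, W.W., Telser, L.G., 1978. Supportable cost functions for the
multiproduct firm. J. Econ.\ Theory 18, 23--37.

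Sprumont, Y., 1990. Population monotonic allocation schemes for cooperative
games with transferable utility. Games Econ.\ Behav.\ 2, 378--394.

Tamir, A., 1991. On the core of network synthesis games. Math.\ Programming 50,
123--135.

Tardos, \'E., 1986. A strongly polynomial algorithm to solve combinatorial
linear programs. Oper.\ Res.\ 34, 250--256.

Toriello, A., Uhan, N.A., 2014. Dynamic cost allocation for economic lot sizing
games. Oper.\ Res.\ Lett.\ 42, 82--84.

Trudeau, C., 2009. Network flow problems and permutationally concave games.
Math.\ Social Sci.\ 58, 121--131.

Van den Heuvel, W., Borm, P., Hamers, H., 2007. Economic lot-sizing games.
European J. Oper.\ Res.\ 176, 1117--1130.

Wald, J.A., Colbourn, C.J., 1983. Steiner trees, partial 2-trees, and minimum
IFI networks. Networks 13, 159--167.

Xu, D., Yang, R., 2009. A cost-sharing method for an economic lot-sizing game.
Oper.\ Res.\ Lett.\ 37, 107--110.

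Zangwill, W.I., 1968. Minimum concave cost flows in certain networks. Manage.\
Sci.\ 14, 429--450.

Zangwill, W.I., 1969. A backlogging model and a multi-echelon model of a
dynamic economic lot size production system: a network approach. Manage.\
Sci.\ 15, 506--527.

\endgroup
\end{document}
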